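\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=26truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{axiom}{Axiom}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}(\Delta(S))}

\title{A Short Proof of the Cautious Dual-Self\\ Expected Utility Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nakamura and Yanagita (2025) proved that the invariant biseparable preferences satisfying weak uncertainty aversion are exactly those with a cautious dual-self expected utility representation. We give a short, elementary proof. To each act we attach the beliefs under which its expected utility equals its value. This one set handles both games in the representation, and the only belief that has to be found comes from minimizing a piecewise affine function of one variable. No dual-self representation theorem, separation theorem, or minimax theorem is used.
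\end{abstract}

\section{Introduction}

Ellsberg's (1961) examples suggest that a decision maker (henceforth DM) gains from mixing bets whose uncertainties cancel. Gilboa and Schmeidler (1989) required every mixture of two indifferent acts to be weakly preferred to them, and obtained the maxmin expected utility (EU) model. \textit{Weak uncertainty aversion} makes this requirement only when the mixture is a perfect hedge.

Nakamura and Yanagita (2025, henceforth NY) determined what the weaker axiom means for the invariant biseparable preferences of Ghirardato, Maccheroni, and Marinacci (2004, henceforth GMM). By their main theorem, it holds exactly when acts are ranked by
\begin{equation}\label{eq:rep}
U(f)=\min\Big\{\max_{P\in\PP}\min_{p\in P}\E_p[u(f)],\ \min_{P\in\PP}\max_{p\in P}\E_p[u(f)]\Big\}
\end{equation}
for a compact collection $\PP$ of sets of beliefs. The two terms are the values of a game between Optimism and Pessimism under the two orders of play.

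The aim of this paper is to prove that theorem by simpler means. NY take $\PP$ from Theorem 1 of Chandrasekher, Frick, Iijima, and Le Yaouanq (2022, henceforth CFIL), which represents every invariant biseparable preference by the first term of \eqref{eq:rep}. They then use the axiom to compare the two terms. Most of the difficulty thus lies in CFIL's theorem, whose proof goes through the Clarke differential.

We use the axiom first, to construct the beliefs. Call a belief \textit{exact} for $f$ if it gives $f$ an expected utility equal to its value $U(f)$. We show that, for any acts $f$ and $g$, some belief is exact for $f$ and gives $g$ an expected utility of at least $U(g)$. This belief is supported on at most two states and is found in a few lines. The representation follows at once, because the second mover has no influence on the evaluation of $f$ when every available belief is exact for $f$.

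The closest earlier work consists of other proofs of representations like CFIL's. Akian, Gaubert, and Hochart (2018, Theorem 3.10 and Corollary 3.11; henceforth AGH) use an auxiliary sublinear function and the Hahn--Banach theorem. Jia, Xia, and Zhao (2020, Theorem 3.4; henceforth JXZ) use acceptance sets and the minimax theorem, and Xia (2020, Theorem 4.1) gives a version for preferences. The idea of attaching a set of beliefs to each act comes from this literature, where the sets are cut out by an inequality. AGH also observed that two-state beliefs suffice (their Corollary 4.3), and the collection $\PP$ that we use is Xia's maximal family $\mathcal{Q}^*$.

Our tools have precedents as well. Lemma \ref{lem:basic} below is standard, and the inequality in Lemma \ref{lem:wua} is the one that NY derive for the dual-self functional. The first step in the proof of Lemma \ref{lem:key} is the 2-coherence inequality for lower previsions (Walley, 1991, Appendix B; Pelessoni and Vicig, 2016). Its second step is the one-constraint case of linear programming duality, familiar from superhedging with a single asset, which we do by hand. What we add is the observation that the axiom allows the sets of beliefs to be cut out by an \textit{equality}, together with the resulting direct proof.

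Section \ref{sec:main} states the theorem and the three lemmas behind it. Section \ref{sec:disc} compares the argument with earlier ones and treats infinite state spaces. The Appendix contains the proofs.

\section{Cautious dual-self EU representations}\label{sec:main}

\subsection{Framework}

The setting is that of NY. There is a finite set $S$ of states and a convex set $X$ of lotteries over prizes. The DM's preference $\succsim$ is a binary relation on the set $\F=X^S$ of \textit{acts}, with strict part $\succ$ and indifference $\sim$. Acts are mixed state by state. We regard lotteries as constant acts and real numbers as constant vectors in $\R^S$. For $u:X\to\R$, we write $u(f)$ for the vector $(u(f(s)))_{s\in S}$.

A \textit{belief} is an element $p$ of the probability simplex $\Delta(S)$, and $\E_p[\varphi]=\sum_s p(s)\varphi(s)$. The nonempty closed convex subsets of $\Delta(S)$ form the space $\K$, which carries the Hausdorff metric. A \textit{belief collection} is a nonempty compact subset of $\K$.

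We cite only two textbook results in proving Theorem \ref{thm:main}.
\begin{itemize}
\item \textit{Mixture space theorem} (Fishburn, 1970, Chapter 8). A relation on $X$ that satisfies Axioms 2, 3, and 5 below, with all acts taken to be constant, is represented by an affine function.
\item \textit{Blaschke's selection theorem} (Schneider, 2014, Section 1.8). The space $\K$ is compact.
\end{itemize}
For each $\varphi\in\R^S$, the maps $P\mapsto\max_{p\in P}\E_p[\varphi]$ and $P\mapsto\min_{p\in P}\E_p[\varphi]$ are Lipschitz on $\K$, with the Euclidean norm of $\varphi$ as constant. Hence all extrema in \eqref{eq:rep} are attained.

\subsection{Axioms}

An \textbf{\textit{invariant biseparable preference}} is a relation that obeys Axioms 1--5. Unless otherwise indicated, the axioms apply to all $f,g,h\in\F$, $x\in X$, and $\alpha\in(0,1)$.

\begin{axiom}[Non-Triviality]
The relation $\succ$ is nonempty.
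\end{axiom}

\begin{axiom}[Weak Order]
The relation $\succsim$ is complete and transitive.
\end{axiom}

\begin{axiom}[Continuity]
Whenever $f\succ g\succ h$, some $\beta,\gamma\in(0,1)$ satisfy $\beta f+(1-\beta)h\succ g\succ\gamma f+(1-\gamma)h$.
\end{axiom}

\begin{axiom}[Monotonicity]
We have $f\succsim g$ whenever $f(s)\succsim g(s)$ in every state $s$.
\end{axiom}

\begin{axiom}[Certainty Independence]
We have $f\succsim g$ exactly when $\alpha f+(1-\alpha)x\succsim\alpha g+(1-\alpha)x$.
\end{axiom}

Call an act $h$ a \textit{perfect hedge} if $h(s)\sim h(s')$ for all states $s,s'$.

\begin{axiom}[Weak Uncertainty Aversion]
Whenever $f\sim g$ and $\alpha f+(1-\alpha)g$ is a perfect hedge, $\alpha f+(1-\alpha)g\succsim f$.
\end{axiom}

\subsection{Representation}

\begin{definition}
A \textbf{\textit{cautious dual-self EU representation}} of $\succsim$ is a pair $(u,\PP)$, consisting of a nonconstant affine $u:X\to\R$ and a belief collection $\PP$, for which the function $U$ in \eqref{eq:rep} represents $\succsim$.
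\end{definition}

\begin{theorem}[NY, Theorem 1]\label{thm:main}
A binary relation on $\F$ satisfies Axioms 1--6 if and only if it has a cautious dual-self EU representation.
\end{theorem}

The first two lemmas translate the axioms into properties of a functional $I:\R^S\to\R$. We call $I$ \textit{monotone} if $\varphi\le\psi$ implies $I(\varphi)\le I(\psi)$. We call it \textit{constant-linear} if $I(a\varphi+b)=aI(\varphi)+b$ for all $\varphi\in\R^S$, $a\ge0$, and $b\in\R$. A pair $(u,I)$ \textit{represents} $\succsim$ if $u$ is nonconstant and affine, $I$ is monotone and constant-linear, and $f\mapsto I(u(f))$ is a utility function for $\succsim$.

\begin{lem}[Gilboa and Schmeidler, 1989; GMM, Lemma 1]\label{lem:basic}
A binary relation on $\F$ satisfies Axioms 1--5 if and only if some pair $(u,I)$ represents it.
\end{lem}

\begin{lem}\label{lem:wua}
Let $(u,I)$ represent $\succsim$. Then Axiom 6 holds if and only if
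\begin{equation}\label{eq:wua}
I(-\varphi)\le -I(\varphi)\qquad\text{for all }\varphi\in\R^S.
\end{equation}
\end{lem}

The third lemma supplies the beliefs.

\begin{lem}\label{lem:key}
Let $I$ be monotone and constant-linear, and let \eqref{eq:wua} hold. For all $\psi,\varphi\in\R^S$, there is a belief $p$, supported on at most two states, such that
\[
\E_p[\psi]=I(\psi)\qquad\text{and}\qquad\E_p[\varphi]\ge I(\varphi).
\]
\end{lem}

Figure \ref{fig} shows the idea. Plot the point $(\psi(s),\varphi(s))$ for each state. If a line with intercept $a$ and slope $t$ lies above all these points, then $\varphi\le a+t\psi$, and therefore $I(\varphi)\le a+tI(\psi)$. Constant-linearity gives this for $t\ge0$, and \eqref{eq:wua} gives it for $t<0$. Now take the line that is lowest above $I(\psi)$. There it meets a segment joining two of the plotted points, and the weights on the two endpoints form the required belief.

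\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1]
\draw[->] (-0.5,-0.2) -- (6.4,-0.2) node[right] {$\psi$};
\draw[->] (-0.5,-0.2) -- (-0.5,3.7) node[above] {$\varphi$};
\filldraw[fill=gray!15,draw=gray] (0,0.6) -- (1.4,2.2) -- (4.4,3) -- (5.6,1) -- (2.2,0.2) -- cycle;
\draw[thick] (-0.1,1.8) -- (5.9,3.4);
\draw[dashed] (2.9,-0.2) -- (2.9,2.6);
\foreach \x/\y in {0/0.6,1.4/2.2,4.4/3,5.6/1,2.2/0.2} {\fill (\x,\y) circle (2pt);}
\node[above] at (1.4,2.25) {$s$};
\node[above] at (4.4,3.05) {$s'$};
\filldraw[fill=white] (2.9,2.6) circle (2.2pt);
\node[above] at (2.8,2.8) {\small $(\E_p[\psi],\E_p[\varphi])$};
\filldraw[fill=white] (2.9,1.4) circle (2.2pt);
\node[right] at (2.95,1.4) {\small $(I(\psi),I(\varphi))$};
\end{tikzpicture}
\caption{The two-state belief of Lemma \ref{lem:key}}
\label{fig}
\end{figure}

Three remarks follow from the lemmas.
\begin{enumerate}
\item[(i)] \textbf{Role of the axiom.} Taking $\varphi=-\psi$ in the conclusion of Lemma \ref{lem:key} gives back \eqref{eq:wua}. So, among invariant biseparable preferences, that conclusion is equivalent to \textit{weak uncertainty aversion}.

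\item[(ii)] \textbf{Given collections.} NY's proof also shows that, under the axiom, any collection for which the max-of-min term alone represents $\succsim$ yields a cautious representation. This is inequality \eqref{eq:wua} with $I$ equal to the max-of-min functional.

\item[(iii)] \textbf{Equal weights.} The proof of \eqref{eq:wua} uses Axiom 6 only with $\alpha=1/2$. As NY note in their Proposition 1, Siniscalchi's (2009) \textit{simple diversification} can therefore replace it.
\end{enumerate}

\section{Discussion}\label{sec:disc}

\subsection{Comparison with earlier arguments}

The shortest route to Theorem \ref{thm:main} that we can assemble from earlier work replaces CFIL's theorem in NY's proof by the result of JXZ or AGH. After Lemma \ref{lem:basic}, the only-if part then has four steps:
\begin{enumerate}
\item[(a)] write $I$ as an envelope of auxiliary functionals, one for each act;
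\item[(b)] convert each auxiliary functional into a set of beliefs, by the minimax or the Hahn--Banach theorem;
\item[(c)] make the collection compact, which JXZ and AGH do not need to do;
\item[(d)] derive \eqref{eq:wua} from the axiom and use it to compare the two games.
\end{enumerate}
Our proof replaces (a) and (b) by the one-variable minimization of Lemma \ref{lem:key}. Step (c) takes one sentence, since our collection is defined by closed conditions. In (d), centering both acts removes the intermediate value argument by which NY find an indifferent complementary act, and the two games are evaluated on a single set of exact beliefs.

The earlier representation theorems cover all invariant biseparable preferences, and by remark (i) our construction cannot do that. Theorem \ref{thm:main} does not need this generality.

\subsection{Infinite state spaces}

NY mention in a footnote that finiteness of $S$ is inessential, and the present proof confirms this. Let $S$ be any nonempty set with an algebra of events, and let acts and the functions $\varphi,\psi$ be measurable with finitely many values. Let $\Delta(S)$ be the set of finitely additive probabilities with the weak$^*$ topology, and give $\K$ the Vietoris topology.

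The proofs of the three lemmas are unchanged, since they use only that each act or function takes finitely many values. The proof of Theorem \ref{thm:main} further needs the compactness of $\K$ and the continuity of $P\mapsto\max_{p\in P}\E_p[\varphi]$. Both still hold.\footnote{Continuity is immediate from the definition of the Vietoris topology. The nonempty closed subsets of a compact Hausdorff space, such as $\Delta(S)$, form a compact space (Michael, 1951), so it remains to see that the nonconvex ones form an open set. Suppose that $p,q\in P$ and $r=\lambda p+(1-\lambda)q\notin P$ with $\lambda\in(0,1)$. Choose disjoint open sets $V\supset P$ and $W\ni r$, and open sets $N\ni p$ and $N'\ni q$ with $\lambda N+(1-\lambda)N'\subset W$. No subset of $V$ that meets both $N$ and $N'$ is convex.}

\section*{Appendix}

\subsection*{A1. Proof of Theorem 1}

We begin with the only-if part. By Lemmas \ref{lem:basic} and \ref{lem:wua}, some pair $(u,I)$ represents $\succsim$ and satisfies \eqref{eq:wua}. Define
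\begin{align*}
\PP&=\Big\{P\in\K \;\Big|\; \max_{p\in P}\E_p[\varphi]\ge I(\varphi)\text{ for all }\varphi\in\R^S\Big\},\\
P_\psi&=\{p\in\Delta(S)\mid\E_p[\psi]=I(\psi)\}\qquad(\psi\in\R^S).
\end{align*}
The collection $\PP$ is an intersection of closed subsets of $\K$, so it is compact. Each $P_\psi$ is closed and convex, and Lemma \ref{lem:key} says that it is nonempty and belongs to $\PP$. In particular, $\PP$ is a belief collection.

Fix $\varphi\in\R^S$. Every $P\in\PP$ has $\max_{p\in P}\E_p[\varphi]\ge I(\varphi)$, while $\E_p[\varphi]$ is identically $I(\varphi)$ on $P_\varphi\in\PP$. Hence
\[
\min_{P\in\PP}\max_{p\in P}\E_p[\varphi]\;=\;I(\varphi)\;\le\;\max_{P\in\PP}\min_{p\in P}\E_p[\varphi].
\]
With $\varphi=u(f)$, this shows that the function in \eqref{eq:rep} is $I(u(f))$, which represents $\succsim$.

\medskip
For the converse, let $(u,\PP)$ be a cautious dual-self EU representation, and put $J(\varphi)=\max_{P\in\PP}\min_{p\in P}\E_p[\varphi]$. Then $U(f)=I(u(f))$, where
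\[
I(\varphi)=\min\{J(\varphi),-J(-\varphi)\}.
\]
This $I$ is built from expectations by taking maxima and minima, so it is monotone and constant-linear. Also, $I(-\varphi)\le-J(\varphi)\le-I(\varphi)$. Lemmas \ref{lem:basic} and \ref{lem:wua} now give Axioms 1--6. \qed

\subsection*{A2. Proof of Lemma 1}

This standard argument, on which the earlier proofs also rest, is included for completeness.

Assume Axioms 1--5. The mixture space theorem gives an affine $u$ that represents $\succsim$ on $X$. It is nonconstant by \textit{monotonicity} and \textit{non-triviality}. After a translation, $0$ is interior to the interval $u(X)$.

Given $f$, let $x_1$ and $x_0$ be a best and a worst of its values, and put $x_\alpha=\alpha x_1+(1-\alpha)x_0$. By \textit{monotonicity}, $x_1\succsim f\succsim x_0$. Suppose that no $x_\alpha$ is indifferent to $f$. Then $[0,1]$ splits into a nonempty lower interval $\{\alpha\mid f\succ x_\alpha\}$ and a nonempty upper interval $\{\alpha\mid x_\alpha\succ f\}$. By \textit{continuity}, the first has no maximum and the second has no minimum, which is impossible. So $f\sim x_f$ for some $x_f\in X$.

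Set $I(u(f))=u(x_f)$. By \textit{monotonicity}, $I$ is well defined and monotone on $u(X)^S$, and $f\mapsto I(u(f))$ represents $\succsim$. \textit{Certainty independence} gives
\begin{equation}\label{eq:ci}
I(\alpha\varphi+(1-\alpha)c)=\alpha I(\varphi)+(1-\alpha)c
\end{equation}
for $\varphi\in u(X)^S$, $c\in u(X)$, and $\alpha\in(0,1)$. By the case $c=0$, the formula $I(\varphi)=I(\varepsilon\varphi)/\varepsilon$, with $\varepsilon>0$ small, extends $I$ to a monotone and positively homogeneous function on $\R^S$. Applying \eqref{eq:ci} to $2\varepsilon\varphi$ and $c=2\varepsilon b$ with $\alpha=1/2$ gives $I(\varphi+b)=I(\varphi)+b$.

Conversely, let $(u,I)$ represent $\succsim$. Since $I(u(x))=u(x)$, Axioms 1, 2, 4, and 5 are immediate. Axiom 3 holds because $|I(\varphi)-I(\psi)|\le\max_s|\varphi(s)-\psi(s)|$, so that $I$ is continuous. \qed

\subsection*{A3. Proof of Lemma 2}

Assume Axiom 6. Fix $\varphi\in\R^S$ and an interior point $c$ of $u(X)$. For small $\varepsilon>0$, there are acts $f$ and $g$ with
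\[
u(f)=c+\varepsilon\big(\varphi-I(\varphi)\big),\qquad u(g)=c+\varepsilon\big({-\varphi}-I(-\varphi)\big).
\]
Both have value $c$. The act $\frac12f+\frac12g$ has utility $c-\frac{\varepsilon}{2}\big(I(\varphi)+I(-\varphi)\big)$ in every state, so it is a perfect hedge. By the axiom this number is at least $c$, which is \eqref{eq:wua}.

Conversely, assume \eqref{eq:wua}. Let $f$ and $g$ have the same value $v$, and let $\alpha u(f)+(1-\alpha)u(g)$ be a constant $c$. Then
\[
(1-\alpha)v=I\big(c-\alpha u(f)\big)=c+\alpha I(-u(f))\le c-\alpha v.
\]
Thus $c\ge v$, that is, $\alpha f+(1-\alpha)g\succsim f$. \qed

\subsection*{A4. Proof of Lemma 3}

Put $\xi=\psi-I(\psi)$. Then $I(\xi)=0$, and $I(-\xi)\le0$ by \eqref{eq:wua}. Hence $I(t\xi)\le0$ for every real $t$. Define
\[
m(t)=\max_{s\in S}\{\varphi(s)-t\xi(s)\}.
\]
Since $\varphi\le m(t)+t\xi$, we have $I(\varphi)\le m(t)+I(t\xi)\le m(t)$.

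So $m$ is a maximum of finitely many affine functions and is bounded below. It therefore has a minimizer $t^*$. Consider the states that attain the maximum in $m(t^*)$. If $\xi$ were positive at all of them, a small increase in $t$ would lower $m$. If it were negative at all of them, a small decrease would. Thus they include states $s$ and $s'$, possibly equal, with $\xi(s)\le0\le\xi(s')$.

Choose a belief $p$ on $\{s,s'\}$ with $\E_p[\xi]=0$. Then $\E_p[\psi]=I(\psi)$, and
\[
\E_p[\varphi]=\E_p[\varphi-t^*\xi]=m(t^*)\ge I(\varphi).\tag*{\qedsymbol}
\]

\begin{thebibliography}{99}

\bibitem{agh} Akian, M., S. Gaubert, and A. Hochart (2018). Minimax representation of nonexpansive functions and application to zero-sum recursive games. \textit{Journal of Convex Analysis} 25. Numbering follows arXiv:1605.04518.

\bibitem{cfil} Chandrasekher, M., M. Frick, R. Iijima, and Y. Le Yaouanq (2022). Dual-self representations of ambiguity preferences. \textit{Econometrica} 90, 1029--1061.

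\bibitem{ell} Ellsberg, D. (1961). Risk, ambiguity, and the Savage axioms. \textit{Quarterly Journal of Economics} 75, 643--669.

\bibitem{fis} Fishburn, P. C. (1970). \textit{Utility Theory for Decision Making}. Wiley.

\bibitem{gmm} Ghirardato, P., F. Maccheroni, and M. Marinacci (2004). Differentiating ambiguity and ambiguity attitude. \textit{Journal of Economic Theory} 118, 133--173.

\bibitem{gs} Gilboa, I. and D. Schmeidler (1989). Maxmin expected utility with non-unique prior. \textit{Journal of Mathematical Economics} 18, 141--153.

\bibitem{jxz} Jia, G., J. Xia, and R. Zhao (2020). Monetary risk measures. arXiv:2012.06751.

\bibitem{mic} Michael, E. (1951). Topologies on spaces of subsets. \textit{Transactions of the American Mathematical Society} 71, 152--182.

\bibitem{ny} Nakamura, K. and S. Yanagita (2025). Cautious dual-self expected utility and weak uncertainty aversion. arXiv:2501.13410.

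\bibitem{pv} Pelessoni, R. and P. Vicig (2016). 2-coherent and 2-convex conditional lower previsions. \textit{International Journal of Approximate Reasoning} 77, 66--86.

\bibitem{sch} Schneider, R. (2014). \textit{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed. Cambridge University Press.

\bibitem{sin} Siniscalchi, M. (2009). Vector expected utility and attitudes toward variation. \textit{Econometrica} 77, 801--855.

\bibitem{wal} Walley, P. (1991). \textit{Statistical Reasoning with Imprecise Probabilities}. Chapman and Hall.

\bibitem{xia} Xia, J. (2020). Decision making under uncertainty: A game of two selves. arXiv:2012.07509.

\end{thebibliography}

\end{document}
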